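\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\hrt}{\heartsuit}
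\newcommand{\op}{\mathrm{op}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\exct}{\mathrm{ex}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Exact}{\mathrm{Exact}}
\newcommand{\Heart}{\mathrm{Heart}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[On complete heart structures]{On complete heart structures and unbounded derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saunier and Winges classified bounded heart structures on stable $\infty$-categories by their hearts. We extend this classification beyond the bounded case. Every heart structure has a completion which depends only on the heart, and complete heart structures are equivalent to idempotent complete exact $\infty$-categories satisfying a descent condition. This condition holds for all ordinary exact categories and all additive $\infty$-categories, and we show that it cannot be removed.

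As a consequence, the unbounded derived category of an ordinary exact category has universal properties for functors both into it and out of it, and it has a unique $\infty$-categorical enhancement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ordinary exact category $\cE$ has four derived categories, according to the sides on which complexes are required to be bounded \cite{Nee90,Kel96}. The smallest of them can be described without mentioning complexes: it is the stable $\infty$-category freely generated by $\cE$ \cite[Corollary~7.4.12]{BCKW}. Klemenc \cite{Kle22} constructed such a free object, the stable envelope $\St(\cE)$, for every exact $\infty$-category in the sense of Barwick \cite{Bar15}. What remains of the stupid truncations of complexes in this generality is captured by the heart structures of Saunier \cite{Sau23}.

\begin{defn}
A \emph{preheart structure} on a stable $\infty$-category $\cC$ consists of two extension-closed full subcategories $\cC_{\geq0}$ and $\cC_{\leq0}$, the first closed under finite colimits and the second under finite limits. We put $\cC_{\geq n}:=\Sigma^n\cC_{\geq0}$ and $\cC_{\leq n}:=\Sigma^n\cC_{\leq0}$. It is a \emph{heart structure} if every object $X$ has a \emph{decomposition}, that is, a cofibre sequence $X'\to X\to X''$ with $X'\in\cC_{\leq0}$ and $X''\in\cC_{\geq1}$. We call $\cC$ a preheart category or a heart category accordingly.

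The \emph{heart} is the exact $\infty$-category $\cC^\hrt:=\cC_{\geq0}\cap\cC_{\leq0}$. An exact functor preserving both subcategories is \emph{heart-exact}. We write $\Fun^\hrt(\cC,\cD)$ for the $\infty$-category of such functors, and $\Heart$ for the $\infty$-category of all small heart categories and heart-exact functors.
\end{defn}

An object is \emph{bounded below} if it lies in some $\cC_{\geq n}$, \emph{bounded above} if it lies in some $\cC_{\leq n}$, and \emph{bounded} if both hold. The same words apply to $\cC$ if they apply to all of its objects. The main theorem of Saunier and Winges \cite[Theorem~1.7]{SW25} says that $\cC\mapsto\cC^\hrt$ identifies bounded heart categories with weakly idempotent complete exact $\infty$-categories. On split exact hearts this is Sosnilo's classification \cite{Sos19} of bounded weight structures \cite{Bon10}.

Nikolaus and P\"utzst\"uck \cite{NP26} have recently extended Sosnilo's theorem in another direction: they identify \emph{complete} weight structures with idempotent complete additive $\infty$-categories. Their theorem accounts for homotopy categories of unbounded complexes, and that of Saunier and Winges for bounded derived categories. Our aim is to combine the two directions, and so to account for unbounded derived categories. We adopt the notion of completeness from \cite{NP26}.

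\begin{defn}
Let $\cC$ be a preheart category. A sequence $X_0\to X_1\to\cdots$ is \emph{Cauchy} if, for every $k$, the cofibre $X_{n+1}/X_n$ lies in $\cC_{\geq k}$ for almost all $n$. We call $\cC$ \emph{left complete} if $\bigcap_k\cC_{\geq k}=0$, every Cauchy sequence has a colimit, and $\cC_{\geq0}$ is closed under these colimits. It is \emph{right complete} if $\cC^\op$ is left complete, and \emph{complete} if it is both.
\end{defn}

One might expect every idempotent complete exact $\infty$-category to be the heart of a complete heart category. This is false. The obstruction is the following descent condition, which is invisible in the additive case.

\begin{defn}\label{def:hyper}
An exact $\infty$-category $\cE$ is \emph{left hypercomplete} if, for every $y\in\cE$ and every family of exact sequences $z_{n+1}\rightarrowtail x_n\twoheadrightarrow z_n$, $n\geq0$, the tower of boundary maps
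\[ \cdots\to\Omega^2\Hom_\cE(z_2,y)\to\Omega\Hom_\cE(z_1,y)\to\Hom_\cE(z_0,y) \]
has contractible limit. It is \emph{right hypercomplete} if $\cE^\op$ is left hypercomplete, and \emph{hypercomplete} if it is both.
\end{defn}

All ordinary exact categories, all exact $n$-categories and all split exact $\infty$-categories are hypercomplete; see Example~\ref{ex:hyper}. Our main result is the following.

\begin{theorem}\label{thm:main}
\ \begin{enumerate}
\item For every heart category $\cC$ and every complete preheart category $\cD$, restriction is an equivalence
\[ \Fun^\hrt(\cC,\cD)\xrightarrow{\ \sim\ }\Fun^\exct(\cC^\hrt,\cD^\hrt). \]
\item Let $\Heart^{\mathrm{cpl}}\subseteq\Heart$ be the full subcategory of complete heart categories. There is an adjunction
\[ \Der\colon\Exact\rightleftarrows\Heart^{\mathrm{cpl}}:(-)^\hrt. \]
The right adjoint is fully faithful, and its essential image consists precisely of the idempotent complete, hypercomplete exact $\infty$-categories.
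\item Every heart category $\cC$ has a completion: there is a heart-exact functor $\cC\to\Der(\cC^\hrt)$ which is initial among heart-exact functors to complete preheart categories.
\end{enumerate}
\end{theorem}

No boundedness or completeness is required of $\cC$ in (1) and (3). On split exact hearts, (2) recovers the equivalence of Nikolaus and P\"utzst\"uck (Remark~\ref{rem:weights}). There is also a one-sided statement, which has an evident dual.

\begin{theorem}\label{thm:onesided}
The functor $(-)^\hrt$ from left complete, bounded below heart categories to $\Exact$ is fully faithful and has a left adjoint. Its essential image consists precisely of the weakly idempotent complete, left hypercomplete exact $\infty$-categories.
\end{theorem}

It is natural to ask whether a different notion of completeness would reach all idempotent complete exact $\infty$-categories. The next theorem shows that our notion is forced by Theorem~\ref{thm:main}(1), and that a classification covering every heart exists only for heart structures which are bounded up to retracts.

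\begin{theorem}\label{thm:sharp}
\ \begin{enumerate}
\item Let $\cE$ be a weakly idempotent complete exact $\infty$-category. The presheaf $\cC\mapsto\Hom_{\Exact}(\cC^\hrt,\cE)$ on $\Heart$ is representable if and only if $\cE$ is idempotent complete and hypercomplete. In this case it is represented by $\Der(\cE)$.
\item Let $\cH\subseteq\Heart$ be a full subcategory such that $(-)^\hrt\colon\cH\to\Exact$ is fully faithful and its essential image contains all idempotent complete stable $\infty$-categories. Then every object of every $\cC\in\cH$ is a retract of a bounded object.
\end{enumerate}
\end{theorem}

The notation $\Der$ is justified by the following result, in which $\cE^\oplus$ denotes $\cE$ with the split exact structure.

\begin{theorem}\label{thm:derived}
Let $\cE$ be an idempotent complete, hypercomplete exact $\infty$-category. Then $\Der(\cE^\oplus)\to\Der(\cE)$ is a Verdier projection, and it is essentially surjective on both halves of the heart structure.

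If $\cE$ is an ordinary category, then $\Der(\cE^\oplus)$ is the stable $\infty$-category of unbounded chain complexes in $\cE$ and the kernel consists of the acyclic complexes. Hence $\Der(\cE)$ is the unbounded derived $\infty$-category of $\cE$.
\end{theorem}

Thus the unbounded derived category is the terminal heart category with heart $\cE$, just as the bounded derived category is the initial one. The functor $\cC\to\Der(\cC^\hrt)$ is the analogue of Bondarko's weight complex functor. Since completeness can be read off from the homotopy category, we obtain the following.

\begin{cor}\label{cor:enh}
Let $\cE$ be an idempotent complete ordinary exact category, and let $\cD$ be its unbounded, bounded below or bounded above derived $\infty$-category. Every stable $\infty$-category whose homotopy category is triangle equivalent to that of $\cD$ is equivalent to $\cD$.
\end{cor}

For abelian $\cE$, this is due to Antieau \cite{Ant18} in the half-bounded cases and to Canonaco, Neeman and Stellari \cite{CNS22} in the unbounded case. We do not claim that a given triangle equivalence lifts. Theorem~\ref{thm:main} also produces realisation functors.

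\begin{cor}\label{cor:real}
Let $\cT$ be a stable $\infty$-category with countable products and coproducts, equipped with a t-structure such that $\bigcap_n\cT_{\geq n}=0=\bigcap_n\cT_{\leq n}$. For every abelian category $\cA$, restriction is an equivalence from t-exact functors $\Der(\cA)\to\cT$ to exact functors $\cA\to\cT^\hrt$.
\end{cor}

The bounded counterpart is in \cite{AGH19}. Unbounded realisation functors were constructed by Virili \cite{Vir18} under assumptions on injectives and products in the heart, and in \cite{CNS22} for dg enhanced categories. The corollary needs neither kind of assumption and includes uniqueness.

Let us indicate where the proof departs from the case of weight structures. As in \cite{NP26}, we construct completions from ind-objects. For a weight structure, orthogonality implies that the cellular tower of an object is well defined as an ind-object. For a heart structure, it is only well defined up to an infinitely connective ind-object. The key point, Lemma~\ref{lem:descent}, is that complete targets do not see such ind-objects. It is a linear analogue of the description of hypersheaves by hypercovers \cite{DHI04}. The language of Cauchy sequences is borrowed from Neeman \cite{Nee20}; see \cite{CNS26} for the use of his metrics in the study of enhancements.

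\subsection*{Conventions}
\begin{itemize}
\item In the rest of the paper, ``category'' stands for ``$\infty$-category''. Subcategories are full and replete. Exact categories and heart categories are small (enlarge the universe if necessary), while preheart categories need only be locally small.
\item We write $\Hom$ for mapping anima, $\hom$ for mapping spectra, $Y/X$ for the cofibre of a given map $X\to Y$, and $\cC^\natural$ for the idempotent completion. Stable categories carry the maximal exact structure. Indexing is homological.
\item The opposite of a (pre)heart category is a (pre)heart category with the two halves exchanged. Every statement therefore has a dual.
\item Since the poset $\mathbb N$ is a free category, we construct sequences, and cocones on them, one map and one homotopy at a time.
\end{itemize}

\section{Heart categories}\label{sec:heart}

We use the bounded theory in the following form; see \cite{Kle22}, \cite[Theorem~2.9]{Sau23} and \cite[Theorem~1.7 and Section~5]{SW25}.

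\begin{theorem}[Klemenc, Saunier, Saunier--Winges]\label{thm:SW}
Let $\cE$ be an exact category.
\begin{enumerate}
\item The functor $\cE\to\St(\cE)$ identifies $\cE$ with an extension-closed subcategory with its induced exact structure. Restriction $\Fun^\exct(\St(\cE),\cD)\to\Fun^\exct(\cE,\cD)$ is an equivalence for every stable $\cD$.
\item The closures of $\cE$ under finite colimits and under finite limits form a bounded heart structure on $\St(\cE)$. Its heart is the weak idempotent completion of $\cE$.
\item If $\cC$ is a bounded heart category, then $\cC^\hrt$ is weakly idempotent complete and $\St(\cC^\hrt)\to\cC$ is an equivalence of heart categories.
\end{enumerate}
\end{theorem}

By (1) and (2), every preheart category $\cD$ satisfies
\begin{equation}\label{eq:St}
\Fun^\hrt(\St(\cE),\cD)\simeq\Fun^\exct(\cE,\cD^\hrt).
\end{equation}

Write $\cC_{[a,b]}:=\cC_{\geq a}\cap\cC_{\leq b}$. Denote by $\cC_{>-\infty}$, $\cC_{<\infty}$ and $\cC^\bd$ the stable subcategories of bounded below, bounded above and bounded objects.

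\begin{lem}\label{lem:basic}
Let $\cC$ be a heart category.
\begin{enumerate}
\item The heart structure restricts to $\cC_{>-\infty}$, $\cC_{<\infty}$ and $\cC^\bd$. In particular, $\cC^\bd\simeq\St(\cC^\hrt)$.
\item For $a\leq b$, every map from an object of $\cC_{\leq b}$ to an object of $\cC_{\geq a}$ factors through an object of $\cC_{[a,b]}$.
\item Every map $x\to Y$ with $x\in\cC^\hrt$ and $Y\in\cC_{\geq1}$ becomes null after precomposition with some projection $x'\twoheadrightarrow x$ in $\cC^\hrt$.
\item For $X\in\cC_{\geq n}$, there are $x\in\cC^\hrt$ and a map $\Sigma^nx\to X$ with cofibre in $\cC_{\geq n+1}$. This property is preserved by precomposition with a projection $x'\twoheadrightarrow x$.
\item For $X\in\cC_{\geq0}$, there is a diagram $0=X_{-1}\to X_0\to X_1\to\cdots\to X$ with $X_n/X_{n-1}\in\Sigma^n\cC^\hrt$ and $X/X_n\in\cC_{\geq n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
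Let $X'\to X\to X''$ be a decomposition. Rotating it shows that $X\in\cC_{\geq-m}$ implies $X'\in\cC_{\geq-m}$ for $m\geq0$, and that $X\in\cC_{\leq m}$ implies $X''\in\cC_{\leq m}$ for $m\geq1$. This proves (1) and the first claim of (4). The second claim holds because the cofibre of a projection lies in $\Sigma\cC^\hrt$. For (5), apply (4) to $X/X_{n-1}$ and let $X_n$ be the pullback of $\Sigma^nx\to X/X_{n-1}$ to $X$.

For (2), let $F$ be the fibre of the given map $X\to Y$. Choose a cofibre sequence $F'\to F\to F''$ with $F'\in\cC_{\leq a-1}$ and $F''\in\cC_{\geq a}$. The map factors through $W:=X/F'$, and the cofibre sequences $X\to W\to\Sigma F'$ and $F''\to W\to Y$ show that $W\in\cC_{[a,b]}$.

The map in (3) factors through $\Sigma z$ for some $z\in\cC^\hrt$ by (2). Take $x':=\fib(x\to\Sigma z)$.
\end{proof}

\section{Completeness and hypercompleteness}\label{sec:complete}

We split completeness into a separation property and a convergence property.

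\begin{defn}
Let $\cC$ be a preheart category. A sequence $W_0\to W_1\to\cdots$ is \emph{null} if, for every $k$, almost all $W_n$ lie in $\cC_{\geq k}$. A cocone $X_\bullet\to X$ on a sequence is \emph{convergent} if the sequence $X/X_\bullet$ is null. We call $\cC$ \emph{left Hausdorff} if $\lim_n\hom(W_n,Y)\simeq0$ for every null sequence $W_\bullet$ and every $Y\in\cC$.

Dually, we speak of null and Cauchy towers, convergent cones and right Hausdorff categories.
\end{defn}

In a left Hausdorff category, every convergent cocone is a colimit cocone.

\begin{lem}\label{lem:criterion}
A preheart category is left complete if and only if it is left Hausdorff and every Cauchy sequence has a convergent cocone.
\end{lem}
\begin{proof}
Let $\cC$ be left complete. A null sequence is Cauchy, and its colimit lies in every $\cC_{\geq k}$, so it is zero. Hence $\cC$ is left Hausdorff. If $X$ is the colimit of a Cauchy sequence, then $X/X_n\simeq\colim_{m\geq n}X_m/X_n$ lies in $\cC_{\geq k}$ for large $n$.

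Conversely, the Hausdorff condition for constant sequences gives $\bigcap_k\cC_{\geq k}=0$. A convergent cocone $X_\bullet\to X$ is a colimit. If all $X_n$ lie in $\cC_{\geq0}$, then so does $X$, being an extension of $X/X_n$ by $X_n$ for large $n$.
\end{proof}

Heart-exact functors preserve null sequences and convergent cocones. In particular, a heart-exact functor between left complete categories preserves colimits of Cauchy sequences.

The next two lemmas give the necessary conditions in Theorem~\ref{thm:main}. The first is a form of the Eilenberg swindle; for bounded heart structures, its first case is \cite[Lemma~2.1]{HM26}.

\begin{lem}\label{lem:swindle}
Let $\cC$ be a preheart category and let $P\in\cC^\natural$ be a retract of an object of $\cC_{\geq0}$. Then $P\in\cC_{\geq0}$ if either $P$ is a bounded below object of $\cC$, or $\cC$ is left complete.

In particular, the heart of a complete preheart category is idempotent complete.
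\end{lem}
\begin{proof}
Suppose $P\oplus Q\in\cC_{\geq0}$, and put $P_k:=P\oplus\Sigma^{2k+1}P$. Then $P_0$ is the cofibre of the endomorphism $0\oplus\id$ of $P\oplus Q$. Moreover, $P_{k+1}$ is the cofibre of the map $\Sigma^{2k+1}P_0\to P_k$ which is the identity on $\Sigma^{2k+1}P$ and zero otherwise. So all $P_k$ lie in $\cC_{\geq0}$, and they form a Cauchy sequence with transition maps $\id_P\oplus0$.

In the first case, $\Sigma^{2k+1}P\in\cC_{\geq0}$ for large $k$, and hence $P\simeq P_k/\Sigma^{2k+1}P\in\cC_{\geq0}$. In the second case, the sequence has a colimit in $\cC$ which lies in $\cC_{\geq0}$. This remains a colimit in $\cC^\natural$, where the colimit is $P$. The last assertion follows from the second case and its dual.
\end{proof}

\begin{lem}\label{lem:hyper}
A weakly idempotent complete exact category $\cE$ is left hypercomplete if and only if $\St(\cE)$ is left Hausdorff. In particular, the heart of a left complete heart category is left hypercomplete.
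\end{lem}
\begin{proof}
Exact sequences $z_{n+1}\rightarrowtail x_n\twoheadrightarrow z_n$ correspond to maps $z_n\to\Sigma z_{n+1}$ in $\cB:=\St(\cE)$. The families in Definition~\ref{def:hyper} therefore correspond to null sequences of the special form $z_0\to\Sigma z_1\to\Sigma^2z_2\to\cdots$. The limit in that definition is $\Omega^\infty$ of the spectrum $T:=\lim_n\hom(\Sigma^nz_n,y)$, and discarding the first $k$ exact sequences replaces it by $\Omega^\infty\Sigma^kT$. So $\cE$ is left hypercomplete if and only if $T\simeq0$ for all special sequences and all $y\in\cE$, or equivalently all $y\in\cB$.

Now let $W_\bullet$ be any null sequence. As $\cB$ is bounded, we can choose $n_0<n_1<\cdots$ and $k_0<k_1<\cdots$ with $W_{n_i}\in\cB_{\leq k_i}$ and $W_{n_{i+1}}\in\cB_{\geq k_i}$. By Lemma~\ref{lem:basic}(2), the map $W_{n_i}\to W_{n_{i+1}}$ factors through some $V_i\in\Sigma^{k_i}\cE$. By the same lemma, $V_i\to V_{i+1}$ factors successively through objects of $\Sigma^k\cE$ for $k_i<k<k_{i+1}$. By cofinality, $\lim_n\hom(W_n,y)$ is therefore computed by a shift of a special sequence.

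The last assertion follows because the Hausdorff condition passes from $\cC$ to $\cC^\bd\simeq\St(\cC^\hrt)$.
\end{proof}

\begin{ex}\label{ex:hyper}
\ \begin{enumerate}
\item If the mapping anima of $\cE$ are $d$-truncated for some $d$, then the towers in Definition~\ref{def:hyper} are eventually contractible. So $\cE$ is hypercomplete.
\item If there is a $d$ such that the spectra $\hom_{\St(\cE)}(x,y)$ are $(-d)$-connective for all $x,y\in\cE$, then any $d+1$ consecutive maps in these towers have null composite. So $\cE$ is hypercomplete. The case $d=0$ is that of split exact categories.
\item A nonzero stable category is neither left nor right hypercomplete: taking all $x_n$ to be zero gives constant towers.
\item Let $R=\bbZ_{(p)}$. Let $\cE$ be the category of perfect complexes over $R$, in which a cofibre sequence is declared exact if it is short exact on mod $p$ homology. Consider the exact sequences
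\[ R[-n-1]\rightarrowtail R/p[-n-1]\twoheadrightarrow R[-n] \]
and $y=R[1]$. The resulting tower consists of copies of $K(R,1)$ and multiplications by $\pm p$. Its limit has $\pi_0\cong\bbZ_p/\bbZ_{(p)}\neq0$, so $\cE$ is not left hypercomplete.

Nevertheless $\bigcap_k\St(\cE)_{\geq k}=0$. Indeed, an object of this intersection is a shift of some $x\in\cE$ for which $0\to x$ is a projection, and then $x\simeq0$ by Nakayama's lemma. So hypercompleteness is stronger than the absence of infinitely connective objects.
\end{enumerate}
\end{ex}

\section{The left completion}\label{sec:left}

Fix a heart category $\cB$, and regard it as a stable subcategory of $\Ind(\cB)\simeq\Fun^\exct(\cB^\op,\Sp)$.

\begin{defn}
Let $\cP_k\subseteq\Ind(\cB)$ consist of those $M$ such that every map $b\to M$ with $b\in\cB$ factors through an object of $\cB_{\geq k}$. Put $\cP_\infty:=\bigcap_k\cP_k$. We call $M$ \emph{approximable} if for every $k$ there is a map $b\to M$ with $b\in\cB$ and $M/b\in\cP_k$.
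\end{defn}

Clearly $\cB_{\geq k}\subseteq\cP_k$ and $\Sigma\cP_k=\cP_{k+1}\subseteq\cP_k$.

\begin{lem}
The subcategory $\cP_k$ is closed under extensions and colimits. Hence $\cP_\infty$ is a localising subcategory.
\end{lem}
\begin{proof}
Closure under sums follows from the compactness of the objects of $\cB$. Let $M'\to M\to M''$ be a cofibre sequence with outer terms in $\cP_k$, and let $b\to M$ be a map. Factor $b\to M''$ through $w''\in\cB_{\geq k}$ and put $c:=\fib(b\to w'')$. Factor the induced map $c\to M'$ through $w'\in\cB_{\geq k}$. Then $b\to M$ factors through $w'\cup_cb$, which is an extension of $w''$ by $w'$. Finally, closure under extensions and suspension gives closure under cofibres.
\end{proof}

Let $\cS\subseteq\Ind(\cB)$ be the subcategory of those $M$ with $\lim_nM(W_n)\simeq0$ for every null sequence $W_\bullet$ in $\cB$. For $\cB=\St(\cE)$, Nielsen and Winges \cite{NW25} describe $\Ind(\cB)$ as a category of sheaves on $\cE$, and one should think of $\cS$ as the hypersheaves.

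\begin{lem}\label{lem:descent}
The inclusion of $\cS$ has a left adjoint $L\colon\Ind(\cB)\to\cS$ with kernel $\cP_\infty$. In particular, $\cS$ is the right orthogonal of $\cP_\infty$, and $L$ preserves each $\cP_k$ as well as approximable objects.
\end{lem}
\begin{proof}
Let $\cN$ be the localising subcategory generated by the set of colimits in $\Ind(\cB)$ of null sequences in $\cB$. By definition, $\cS$ is the right orthogonal of $\cN$. So $L$ exists and has kernel $\cN$. Clearly $\cN\subseteq\cP_\infty$.

Conversely, let $M\in\cP_\infty$. The fibre of $M\to LM$ lies in $\cN$, so $LM\in\cP_\infty$. Any map $b\to LM$ with $b\in\cB$ can therefore be factored successively as
\[ b\to w_1\to w_2\to\cdots\to LM,\qquad w_n\in\cB_{\geq n}. \]
It thus factors through $\colim_nw_n\in\cN$, and so it is null. Hence $LM\simeq0$. The remaining claims follow because the cofibre of every unit map $M\to LM$ lies in $\cP_\infty$.
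\end{proof}

\begin{lem}\label{lem:approx}
The approximable objects form a stable subcategory of $\Ind(\cB)$ containing $\cB$ and $\cP_\infty$. For approximable $M$, the following hold:
\begin{enumerate}
\item there is a map $b\to M$ with $b\in\cB_{\leq0}$ and $M/b\in\cP_1$;
\item there are a Cauchy sequence $b_\bullet$ in $\cB$ and a map $\colim_nb_n\to M$ with cofibre in $\cP_\infty$; if $M\in\cP_0$, the $b_n$ can be chosen in $\cB_{\geq0}$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first assertion, only closure under cofibres needs an argument. Let $M\to N$ be a map of approximable objects, and choose $b\to M$ and $c\to N$ with cofibres in $\cP_k$. Factor $b\to N/c$ through $w\in\cB_{\geq k}$ and put $c':=N\times_{N/c}w$. This is an extension of $w$ by $c$, so it lies in $\cB$. The map $b\to N$ lifts to $c'$, and $N/c'\simeq(N/c)/w\in\cP_k$. The induced map $c'/b\to N/M$ has cofibre $(N/c')/(M/b)\in\cP_k$.

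For (1), choose $c\to M$ with cofibre in $\cP_1$ and precompose with the first map of a decomposition of $c$.

For (2), we construct maps $b_n\to M$ with $M/b_n\in\cP_n$ and $b_{n+1}/b_n\in\cB_{\geq n}$. The map $b_0\to M$ exists by assumption, and we take $b_0=0$ if $M\in\cP_0$. Given $b_n$, put $N:=M/b_n$ and choose $c\to N$ with $c\in\cB$ and $N/c\in\cP_{n+1}$. The cofibre sequence $\Sigma^{-1}(N/c)\to c\to N$ shows that $c\in\cP_n$. Factor $c\to N$ through $w\in\cB_{\geq n}$. Then $w/c\in\cP_n$, and the cofibre sequence
\[ N/c\to N/w\to\Sigma(w/c) \]
shows that $N/w\in\cP_{n+1}$. So $b_{n+1}:=M\times_Nw$ has the required properties. Finally, $\colim_nM/b_n$ lies in $\cP_\infty$.
\end{proof}

For an exact functor $u\colon\cB\to\cC$, write $u^*\colon\cC\to\Ind(\cB)$ for the functor $X\mapsto\hom_\cC(u(-),X)$.

\begin{defn}
A heart-exact functor $u\colon\cB\to\cC$ of heart categories is \emph{left dense} if:
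\begin{enumerate}
\item[(a)] for every $b\in\cB$, the cofibre of $b\to u^*u(b)$ lies in $\cP_\infty$;
\item[(b)] $u^*(\cC_{\geq0})\subseteq\cP_0$;
\item[(c)] for all $X\in\cC$ and all $k$, there is a map $u(b)\to X$ with cofibre in $\cC_{\geq k}$;
\item[(d)] $\cC_{\leq0}$ is generated by $u(\cB_{\leq0})$ under extensions and finite limits.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:dense}
For every heart category $\cC$, the inclusion $\cC_{<\infty}\to\cC$ is left dense. Conditions (a) and (d) are clear, (b) follows from Lemma~\ref{lem:basic}(2), and (c) from the existence of decompositions.
\end{ex}

\begin{prop}\label{prop:extension}
Let $u\colon\cB\to\cC$ be left dense and let $\cD$ be a left complete preheart category. Then restriction $\Fun^\hrt(\cC,\cD)\to\Fun^\hrt(\cB,\cD)$ is an equivalence, with inverse given by left Kan extension.
\end{prop}
\begin{proof}
Let $F\colon\cB\to\cD$ be heart-exact. Since $F$ preserves null sequences and $\cD$ is left Hausdorff, $F^*Y$ lies in $\cS$ for every $Y\in\cD$. Let $M$ be approximable and choose $b_\bullet$ as in Lemma~\ref{lem:approx}(2). Lemma~\ref{lem:descent} gives equivalences, natural in $Y$,
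\[ \hom(M,F^*Y)\simeq\lim_n\hom_\cD(Fb_n,Y)\simeq\hom_\cD(\colim_nFb_n,Y), \]
where the colimit exists because $Fb_\bullet$ is Cauchy. Hence the left adjoint $F_!$ of $F^*$ is defined on all approximable objects. It is exact, agrees with $F$ on $\cB$, vanishes on $\cP_\infty$, and sends approximable objects of $\cP_0$ to $\cD_{\geq0}$.

For $X\in\cC$ and $u(b)\to X$ as in (c), the composite $b\to u^*u(b)\to u^*X$ has cofibre in $\cP_k$ by (a) and (b). So $u^*X$ is approximable, and we obtain an exact functor $F_!u^*\colon\cC\to\cD$. The object $F_!u^*X$ corepresents the functor sending $Y$ to the anima of natural transformations $\Hom_\cC(u(-),X)\to\Hom_\cD(F(-),Y)$. This says that $F_!u^*$ is the pointwise left Kan extension of $F$ along $u$. The unit $F\to F_!u^*u$ is an equivalence by (a). It follows from (b) and (d) that $F_!u^*$ is heart-exact.

Thus restriction has a left adjoint with invertible unit, and it remains to see that restriction is conservative. Let $H$ be the cofibre of a transformation of heart-exact functors $\cC\to\cD$, and suppose that $Hu\simeq0$. The functor $H$ is exact and sends $\cC_{\geq k}$ to $\cD_{\geq k}$. By (c), it takes values in $\bigcap_k\cD_{\geq k}=0$.
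\end{proof}

\begin{defn}
The \emph{left completion} $\cB^\uparrow$ is the stable subcategory of approximable objects in $\cS$. Let $u\colon\cB\to\cB^\uparrow$ be the restriction of $L$. Put $\cB^\uparrow_{\geq0}:=\cB^\uparrow\cap\cP_0$, and let $\cB^\uparrow_{\leq0}$ be the closure of $u(\cB_{\leq0})$ under extensions and finite limits.

The \emph{right completion} is $\cB^\downarrow:=((\cB^\op)^\uparrow)^\op$.
\end{defn}

\begin{prop}\label{prop:left}
The category $\cB^\uparrow$ is a left complete heart category and $u$ is left dense. If $\cB$ is bounded below, so is $\cB^\uparrow$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:approx}(2), every object of $\cB^\uparrow$ is the colimit in $\cS$ of a sequence $u(b_\bullet)$, so $\cB^\uparrow$ is essentially small. The two subcategories form a preheart structure for which $u$ is heart-exact. Applying $L$ to the map in Lemma~\ref{lem:approx}(1) gives decompositions, and these also prove the last claim. The functor $u^*$ is the inclusion $\cB^\uparrow\subseteq\Ind(\cB)$. So condition (a) follows from Lemma~\ref{lem:descent}, (c) follows from approximability, and (b) and (d) hold by definition.

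We have $\bigcap_k\cB^\uparrow_{\geq k}\subseteq\cS\cap\cP_\infty=0$. Let $X_\bullet$ be a Cauchy sequence in $\cB^\uparrow$ and let $X:=L(\colim_nX_n)$ be its colimit in $\cS$. Given $k$, the object $X/X_n\simeq L(\colim_mX_m/X_n)$ lies in $\cP_k$ for large $n$. Since $X_n$ is approximable, it follows that $X$ is approximable. If all $X_n$ lie in $\cP_0$, so does $X$.
\end{proof}

In general, $u$ need not be fully faithful and may change the heart. The Hausdorff condition prevents this.

\begin{prop}\label{prop:hausdorff}
Let $\cB$ be a left Hausdorff heart category.
\begin{enumerate}
\item The functor $u\colon\cB\to\cB^\uparrow$ is fully faithful and identifies $\cB_{\leq0}$ with $\cB^\uparrow_{\leq0}$.
\item If $\cB$ is bounded below or $\cB^\hrt$ is idempotent complete, then $u$ is an equivalence on hearts.
\item If $\cB$ is right Hausdorff or right complete, then so is $\cB^\uparrow$.
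\end{enumerate}
\end{prop}
\begin{proof}
The assumption says that $\cB\subseteq\cS$, which gives (1).

The heart of $\cB^\uparrow$ is therefore $\cB_{\leq0}\cap\cP_0$. The identity of an object $b$ of this category factors through $\cB_{\geq0}$. If $\cB$ is bounded below, then $b\in\cB^\hrt$ by Lemma~\ref{lem:swindle}. In any case the identity of $b$ factors through $\cB^\hrt$ by Lemma~\ref{lem:basic}(2), so $b\in\cB^\hrt$ if $\cB^\hrt$ is idempotent complete. The exact structures agree because $u$ is exact and fully faithful. This proves (2).

Suppose that $\cB$ is right Hausdorff. After discarding finitely many terms, a null tower $W^\bullet$ in $\cB^\uparrow$ is a null tower in $\cB$ by (1). So $\lim_n\hom(X,W^n)$ vanishes for $X\in\cB$. It then vanishes for all $X\in\cB^\uparrow$, since these are colimits of objects of $\cB$. Hence $\cB^\uparrow$ is right Hausdorff.

Suppose that $\cB$ is right complete, and let $Y^\bullet$ be a Cauchy tower in $\cB^\uparrow$. We may assume that the fibres of all transition maps lie in $\cB_{\leq0}$. Then $T^n:=\cofib(Y^n\to Y^0)$ defines a Cauchy tower in $\cB$, which has a convergent cone $T\to T^\bullet$. This cone is a limit in $\cB^\uparrow$ because $\cB^\uparrow$ is right Hausdorff. We obtain a map $Y^0\to T$, and $\fib(Y^0\to T)\to Y^\bullet$ is a convergent cone. The dual of Lemma~\ref{lem:criterion} completes the proof.
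\end{proof}

\section{Complete heart categories}\label{sec:main}

We now prove Theorems~\ref{thm:main}, \ref{thm:onesided} and \ref{thm:sharp}. Without the Hausdorff condition, Proposition~\ref{prop:hausdorff} does not tell us that left completion preserves right completeness. We get around this by iterating.

\begin{prop}\label{prop:completion}
For every heart category $\cB$ there is a heart-exact functor $\cB\to\widehat\cB$ to a complete heart category such that $\Fun^\hrt(\widehat\cB,\cD)\to\Fun^\hrt(\cB,\cD)$ is an equivalence for every complete preheart category $\cD$.
\end{prop}
\begin{proof}
Given a filtered diagram of heart categories, equip the colimit of the underlying stable categories with the unions of the essential images of the two halves. Every cofibre sequence and every equivalence in the colimit comes from some stage, so this is a heart structure. The functor $\Fun^\hrt(-,\cD)$ turns this colimit into a limit.

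Define $\cB_\alpha$ for $\alpha\leq\omega_1$ as follows. Put $\cB_0:=\cB$, let $\cB_{\alpha+1}$ be $\cB_\alpha^\uparrow$ for even $\alpha$ and $\cB_\alpha^\downarrow$ for odd $\alpha$, and take colimits at limit ordinals. By Propositions~\ref{prop:extension} and \ref{prop:left} and their duals, $\widehat\cB:=\cB_{\omega_1}$ has the required mapping property.

A Cauchy sequence in $\widehat\cB$ involves countably many objects, maps and connectivity conditions. It is therefore the image of a Cauchy sequence in some $\cB_\alpha$ with $\alpha<\omega_1$. It acquires a convergent cocone at the next left complete stage, and this cocone remains convergent in $\widehat\cB$.

Similarly, a null sequence $W_\bullet$ and an object $Y$ in $\widehat\cB$ come from a null sequence and an object in some $\cB_\alpha$. Since $\omega_1$-filtered colimits of spectra commute with countable limits, we have
\[ \lim_n\hom_{\widehat\cB}(W_n,Y)\simeq\colim_{\alpha\leq\beta<\omega_1}\lim_n\hom_{\cB_\beta}(W_n,Y). \]
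This vanishes because the left complete stages are cofinal. By Lemma~\ref{lem:criterion}, $\widehat\cB$ is left complete. The argument for right completeness is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the restriction functors
\[ \Fun^\hrt(\cC,\cD)\to\Fun^\hrt(\cC_{<\infty},\cD)\to\Fun^\hrt(\cC^\bd,\cD)\to\Fun^\exct(\cC^\hrt,\cD^\hrt). \]
The first is an equivalence by Example~\ref{ex:dense} and Proposition~\ref{prop:extension}. The second is an equivalence by the dual statements applied to $\cC_{<\infty}$. The third is an equivalence by Lemma~\ref{lem:basic}(1) and \eqref{eq:St}. This proves (1), and shows that $(-)^\hrt$ is fully faithful on $\Heart^{\mathrm{cpl}}$.

Put $\Der(\cE):=\widehat{\St(\cE)}$. By Proposition~\ref{prop:completion} and \eqref{eq:St},
\begin{equation}\label{eq:D}
\Fun^\hrt(\Der(\cE),\cD)\simeq\Fun^\exct(\cE,\cD^\hrt)
\end{equation}
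for every complete preheart category $\cD$. This gives the adjunction. By (1), the unit $\cC^\hrt\to\Der(\cC^\hrt)^\hrt$ extends uniquely to a heart-exact functor $\cC\to\Der(\cC^\hrt)$. Comparing (1) with \eqref{eq:D} proves (3).

It remains to determine the essential image. The heart of a complete heart category is idempotent complete by Lemma~\ref{lem:swindle}, and hypercomplete by Lemma~\ref{lem:hyper} and its dual. Conversely, let $\cE$ have both properties. Then $\St(\cE)$ has heart $\cE$ and is left and right Hausdorff. By the duals of Propositions~\ref{prop:left} and \ref{prop:hausdorff}, $\St(\cE)^\downarrow$ is right complete and left Hausdorff with heart $\cE$. By these propositions themselves, $(\St(\cE)^\downarrow)^\uparrow$ is complete with heart $\cE$.
\end{proof}

In particular, two steps suffice if $\cE$ is idempotent complete and hypercomplete: in this case $\Der(\cE)\simeq(\St(\cE)^\downarrow)^\uparrow$.

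\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
If $\cC$ is bounded below, then $\cC_{<\infty}=\cC^\bd$. So the proof of Theorem~\ref{thm:main}(1) only needs $\cD$ to be left complete, which gives full faithfulness. The left adjoint is $\cE\mapsto\St(\cE)^\uparrow$ by Propositions~\ref{prop:extension} and \ref{prop:left}. The conditions on the heart are necessary by Theorem~\ref{thm:SW}(3) and Lemma~\ref{lem:hyper}. They are sufficient by Lemma~\ref{lem:hyper} and Proposition~\ref{prop:hausdorff}(2).
\end{proof}

\begin{rem}\label{rem:weights}
A complete heart structure is a weight structure if and only if its heart is split exact. Necessity is clear. Conversely, two applications of Lemma~\ref{lem:basic}(2) factor any map from $\cC_{\leq0}$ to $\cC_{\geq1}$ through a map $x\to\Sigma z$ with $x,z\in\cC^\hrt$, which is null if the heart is split exact. Both halves are closed under retracts by Lemma~\ref{lem:swindle}. So Theorem~\ref{thm:main}(2) restricts to the classification of complete weight categories in \cite{NP26}.
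\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) If $\cE$ is idempotent complete and hypercomplete, then $\Der(\cE)$ represents the presheaf by Theorem~\ref{thm:main}. Conversely, let $\cR$ represent it. Testing against stable envelopes of weakly idempotent complete exact categories and using \eqref{eq:St}, we see that the universal functor $\cR^\hrt\to\cE$ is an equivalence. We identify $\cR^\hrt$ with $\cE$ and $\cR^\bd$ with $\cB:=\St(\cE)$.

The stable category $\cN:=\bigcap_k\cR_{\geq k}$ has a heart structure with $\cN_{\geq0}=\cN$ and $\cN_{\leq0}=0$. Its heart is zero and the inclusion $\cN\to\cR$ is heart-exact. So this inclusion is equivalent to the zero functor, and $\cN=0$.

Let $W\in\Ind(\cB)$ be the colimit of a null sequence $W_\bullet$ in $\cB$, and let $\cC\subseteq\Ind(\cB)$ be the stable subcategory generated by $\cB$ and $W$. By Lemma~\ref{lem:approx}, the pair $(\cC\cap\cP_0,\cB_{\leq0})$ is a heart structure on $\cC$. By Lemma~\ref{lem:swindle}, its heart is $\cE$. So the identity of $\cE$ extends to a heart-exact functor $G\colon\cC\to\cR$. By \eqref{eq:St}, $G$ restricts to the inclusion on $\cB$. Moreover, $GW\simeq0$ because $W\in\cP_\infty$.

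For $X\in\cC$, the functor $G$ induces a natural map in $\Ind(\cB)$,
\[ X\to U(X):=\hom_\cR(-,GX)|_\cB. \]
It is an equivalence for $X\in\cB$, while $U(W)\simeq0$. By naturality, every map from $W$ to an object $Y\in\cB$ is null. Hence $\lim_n\hom(W_n,Y)\simeq\hom(W,Y)\simeq0$. By Lemma~\ref{lem:hyper}, $\cE$ is left hypercomplete, and dually it is right hypercomplete.

Finally, let $P\in\cE^\natural\subseteq\cR^\natural$. By Proposition~\ref{prop:hausdorff}(2), $\cB^\uparrow$ has heart $\cE$, so the identity of $\cE$ extends to a heart-exact functor $\cB^\uparrow\to\cR$. By Lemma~\ref{lem:swindle}, $P$ lies in $\cB^\uparrow_{\geq0}$. Applying the induced functor on idempotent completions gives $P\in\cR_{\geq0}$. Dually $P\in\cR_{\leq0}$, so $P\in\cE$.

(2) Let $\cC\in\cH$ and let $\cQ$ be the idempotent completion of the Verdier quotient $\cC/\cC^\bd$. Choose $\cR\in\cH$ with $\cR^\hrt\simeq\cQ$. The composite $\cC\to\cQ\to\cR$ is exact and takes values in $\cR^\hrt$, so it is heart-exact. It vanishes on $\cC^\hrt$, so it is zero by the assumption on $\cH$. Hence $\cC/\cC^\bd\simeq0$, which is the claim.
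\end{proof}

\section{The unbounded derived category of an exact category}\label{sec:derived}

In this section, $\cE$ is an idempotent complete, hypercomplete exact category. Put $\cK:=\Der(\cE^\oplus)$ and $\cD:=\Der(\cE)$. These have hearts $\cE^\oplus$ and $\cE$, and the canonical functor $F\colon\cK\to\cD$ is the identity on the underlying categories of the hearts. For $Y\in\cK$, put
\[ M_Y:=\cofib(Y\to F^*FY)\in\Ind(\cK), \]
so that $M_Y(X)$ is the cofibre of $\hom_\cK(X,Y)\to\hom_\cD(FX,FY)$.

As in \cite{SW25}, a presheaf of abelian groups on $\cE$ is \emph{weakly effaceable} if each of its sections vanishes after restriction along some projection of $\cE$. Such presheaves are closed under subobjects, quotients and extensions.

\begin{lem}\label{lem:efface}
For all $Y\in\cK$ and $i\in\bbZ$, the presheaf $\pi_iM_Y|_\cE$ is weakly effaceable.
\end{lem}
\begin{proof}
Let $x\in\cE$. Since projections in $\cE^\oplus$ split, Lemma~\ref{lem:basic}(3) shows that $\hom_\cK(x,Y)$ is $k$-connective for $Y\in\cK_{\geq k}$. If $Y\in\cK_{\geq i+1}$, then $\pi_iM_Y|_\cE$ is therefore a quotient of $\pi_i\hom_\cD(-,FY)|_\cE$. The latter is weakly effaceable by Lemma~\ref{lem:basic}(3) applied to $\cD$.

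For $y\in\cE$, the map $\hom_\cK(x,y)\to\hom_\cD(x,y)$ is a connective cover, so $M_y(x)$ is $(-1)$-truncated. If $Y\in\cK_{\leq i}$, the dual of Lemma~\ref{lem:basic}(5) gives a convergent cone $Y\to Y^\bullet$ in which each $Y^n$ is an iterated extension of objects $\Sigma^jy$ with $y\in\cE$ and $j\leq i$. Both this cone and its image under $F$ are limits. So $M_Y(x)\simeq\lim_nM_{Y^n}(x)$ is $(i-1)$-truncated, and $\pi_iM_Y|_\cE=0$.

Every $Y$ is an extension of an object of $\cK_{\geq i+1}$ by an object of $\cK_{\leq i}$, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:lift}
Let $T\in\cD_{\geq0}$ and $Z\in\cK$, and let $g\colon T\to FZ$ be a map. Then there are $X\in\cK_{\geq0}$, a map $h\colon X\to Z$ and an equivalence $e\colon FX\to T$ with $Fh\simeq ge$.
\end{lem}
\begin{proof}
Put $N:=Z\times_{F^*FZ}F^*T\in\Ind(\cK)$. For $X\in\cK$, a map $X\to N$ consists of maps $h\colon X\to Z$ and $e\colon FX\to T$ and a homotopy $Fh\simeq ge$. We construct a diagram $0=X_{-1}\to X_0\to\cdots\to N$ with $X_n\in\cK$ such that $X_n/X_{n-1}\in\Sigma^n\cE$ and $T/FX_n\in\cD_{\geq n+1}$.

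Given $X_{n-1}$, choose $\xi\colon\Sigma^nx\to T/FX_{n-1}$ as in Lemma~\ref{lem:basic}(4). The cofibre of $N\to F^*T$ is $M_Z$. Hence the cofibre of
\[ N/X_{n-1}\to F^*(T/FX_{n-1}) \]
is the cofibre of a map $M_{X_{n-1}}\to M_Z$. By Lemma~\ref{lem:efface}, its homotopy presheaves on $\cE$ are weakly effaceable. After precomposing $\xi$ with a projection, we may therefore assume that it lifts to a map $\Sigma^nx\to N/X_{n-1}$. Let $X_n$ be the pullback of this map to $N$. It is an extension of $\Sigma^nx$ by $X_{n-1}$, and $T/FX_n\simeq\cofib(\xi)\in\cD_{\geq n+1}$.

Let $X\in\cK_{\geq0}$ be the colimit in $\cK$ of the Cauchy sequence $X_\bullet$. Since $F$ preserves this colimit, we have $N(X)\simeq\lim_nN(X_n)$. So the maps $X_n\to N$ extend to $X\to N$. The resulting map $FX\to T$ is an equivalence because $FX_\bullet\to T$ is convergent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
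Lemma~\ref{lem:lift} for $Z=0$ and its dual show that $F$ is essentially surjective on both halves. Let $G\colon\cQ\to\cD$ be the conservative functor induced on $\cQ:=\cK/\ker(F)$. It suffices to show that $G$ is fully faithful, because its essential image is then closed under extensions and hence is all of $\cD$. Call a pair $(X,Y)$ of objects of $\cK$ \emph{good} if
\[ \gamma_{X,Y}\colon\hom_\cQ(X,Y)\to\hom_\cD(FX,FY) \]
is an equivalence.

Suppose that, for a fixed $X$, the map $\pi_0\gamma_{X,Y}$ is surjective for all $Y$. We claim that $(X,Y)$ is then good for all $Y$. Indeed, let $f\colon X\to Y$ be a map in $\cQ$ with $Gf\simeq0$. Then $G(\fib f)\to GX$ has a section, which lifts to a map $X\to\fib f$. The composite $X\to\fib f\to X$ is an equivalence because $G$ is conservative. So $f\simeq0$, which proves the claim.

Let $X\in\cK_{\geq0}$ and $f\colon FX\to FY$. Applying Lemma~\ref{lem:lift} to $(\id,f)\colon FX\to F(X\oplus Y)$ gives a span $X\leftarrow X'\to Y$ which represents a preimage of $f$ in $\cQ$. Hence $(X,Y)$ is good whenever $X$ is bounded below. Dually, it is good whenever $Y$ is bounded above.

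Now let $X$ be bounded above. If $Y$ is bounded below, any $f\colon FX\to FY$ factors through a bounded object $T$ by Lemma~\ref{lem:basic}(2). We have $FZ_1\simeq T\simeq FZ_2$ with $Z_1$ bounded below and $Z_2$ bounded above. As $(Z_1,Z_2)$ is good and $G$ is conservative, this equivalence lifts to an equivalence in $\cQ$. Since $(X,Z_2)$ and $(Z_1,Y)$ are good, $f$ lifts to $\cQ$. For arbitrary $Y$, the four lemma applied to a decomposition of $Y$ shows that $\pi_0\gamma_{X,Y}$ is surjective. By the claim, $(X,Y)$ is good. Decomposing $X$, we conclude that all pairs are good.

Assume now that $\cE$ is ordinary. Let $\cK'$ be the stable category underlying the dg category of chain complexes in $\cE$. Let $\cK'_{\geq0}$ and $\cK'_{\leq0}$ consist of the complexes homotopy equivalent to one concentrated in non-negative and non-positive degrees, respectively. We recall why this is a complete heart structure with heart $\cE^\oplus$; compare \cite{Bon10,NP26}. Cofibres are mapping cones, which gives the closure properties, and stupid truncations give decompositions. The identity of an object of the heart factors through a complex concentrated in degree $0$, so the heart is $\cE^\oplus$ by idempotent completeness.

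A null sequence can be represented by complexes $W_n$ such that $W:=\bigoplus_nW_n$ is a finite sum in each degree. The endomorphism $s$ of $W$ given by the transition maps is nilpotent in each degree. So $1-s$ is invertible, and $\lim_n\hom(W_n,Y)$, which is the fibre of $(1-s)^*$ on $\hom(W,Y)$, vanishes. A Cauchy sequence can be represented by successive mapping cones on complexes concentrated in higher and higher degrees. It is then eventually constant in each degree, and its union gives a convergent cocone. The dual arguments also apply, so $\cK'$ is complete. Theorem~\ref{thm:main} now identifies $\cK'$ with $\cK$.

Recall that a complex $X=(x_n)$ is acyclic if its differentials factor as $x_n\twoheadrightarrow z_{n-1}\rightarrowtail x_{n-1}$ with $z_n\rightarrowtail x_n\twoheadrightarrow z_{n-1}$ exact. Let $\sigma_{\leq n}X\to X\to\sigma_{>n}X$ denote the stupid truncations. If $FX\simeq0$, then $F\sigma_{\leq n}X\simeq\Sigma^{-1}F\sigma_{>n}X$ lies in $\cD_{[n,n]}$, so it has the form $\Sigma^nz_n$ with $z_n\in\cE$. The cofibre sequences
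\[ \sigma_{\leq n}X\to\Sigma^nx_n\to\Sigma\sigma_{\leq n-1}X \]
yield exact sequences $z_n\rightarrowtail x_n\twoheadrightarrow z_{n-1}$, and the composites $x_n\to z_{n-1}\to x_{n-1}$ are the differentials up to sign. So $X$ is acyclic.

Conversely, let $X$ be acyclic, and put $\tau_nX:=(\cdots\to x_{n+1}\to z_n)\in\cK_{\geq n}$. The cofibre of $\tau_nX\to\tau_{n-1}X$ is the three-term complex $z_n\to x_n\to z_{n-1}$, which $F$ sends to zero. So $F\tau_nX$ is independent of $n$ and lies in $\bigcap_k\cD_{\geq k}=0$. The cofibre of $\tau_nX\to X$ agrees with that of $\Sigma^nz_n\to\sigma_{\leq n}X$, so it lies in $\cK_{\leq n+1}$. Hence $FX\in\bigcap_n\cD_{\leq n+1}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:enh}]
By Theorem~\ref{thm:derived}, the unbounded derived category is the complete heart category $\Der(\cE)$. The half-bounded derived categories embed fully faithfully into it \cite[Section~11]{Kel96}, with images $\Der(\cE)_{>-\infty}$ and $\Der(\cE)_{<\infty}$. The first of these is left complete and the second is right complete.

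Let $\cC$ be a stable category with a triangle equivalence $\mathrm{ho}\,\cC\simeq\mathrm{ho}\,\cD$. The axioms of a heart structure refer only to distinguished triangles, so the heart structure of $\cD$ transfers to $\cC$, together with its boundedness properties. We have $\pi_i\Hom_\cC(x,y)\cong\pi_0\Hom_\cC(\Sigma^ix,y)=0$ for $x,y\in\cC^\hrt$ and $i>0$. So $\cC^\hrt$ is an ordinary category, and its exact sequences are those which extend to distinguished triangles. Hence $\cC^\hrt\simeq\cE$ as exact categories.

Both conditions of Lemma~\ref{lem:criterion} also transfer. Sequences and cocones on them lift from the homotopy category, and being null, Cauchy or convergent is a condition on isomorphism classes of objects and cones. By the Milnor sequence, $\lim_n\hom(W_n,Y)$ vanishes if and only if $\lim$ and $\lim^1$ of the towers of abelian groups $\pi_0\Hom(W_n,\Sigma^iY)$ vanish for all $i$. Thus $\cC$ is left or right complete whenever $\cD$ is. Theorem~\ref{thm:main}, Theorem~\ref{thm:onesided} or its dual now gives $\cC\simeq\cD$.
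\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The category $\cT$ has sequential colimits and limits. Moreover, $\cT_{\geq0}$ is closed under colimits and $\cT_{\leq0}$ is closed under limits. So the t-structure is a complete preheart structure. By Theorem~\ref{thm:derived}, the two halves of the heart structure on $\Der(\cA)$ are the two halves of the standard t-structure. The claim is therefore a case of Theorem~\ref{thm:main}(1).
\end{proof}

\end{document}
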